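\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Keel's theorem in mixed characteristic]
{A short proof of Keel's base point free theorem in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Witaszek's extension of Keel's base point free theorem
to mixed characteristic. Sections are lifted through a thickening by taking an
antiderivative of an integral equation which they satisfy in characteristic
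zero. For semiampleness, the other ingredients are Kodaira's lemma and Serre's
finiteness and vanishing theorems. We also prove the variant for line bundles
endowed with a map.
\end{abstract}

\maketitle

\section{Introduction}

A section of a line bundle on a closed subscheme need not extend to an
infinitesimal neighbourhood. In characteristic $p>0$ its $p^e$-th power extends
for $e\gg0$, and so semiampleness does not depend on nilpotents. Keel used this
to prove the following criterion. In it, $\mbE(L)$ is the reduced subscheme
swept out by the integral closed subschemes $V$ such that $L|_V$ is not big.

\begin{theorem}[{\cite[Theorem 0.2]{Kee99}}]\label{thm:keel}
On a projective scheme over a field of positive characteristic, a nef line
bundle $L$ is semiample as soon as $L|_{\mbE(L)}$ is.
\end{theorem}

The criterion fails in characteristic zero (\cite[Section 3]{Kee99}). Witaszek
showed that, over a general base, the characteristic zero part
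$X_\mbQ=X\times_{\Spec\mbZ}\Spec\mbQ$ is the only further obstruction.

\begin{theorem}[{\cite[Theorem 1.2]{Wit22}; see Theorem \ref{thm:main}}]
\label{thm:main-intro}
Let $X\to S$ be a projective morphism of Noetherian schemes and let $L$ be a
relatively nef line bundle on $X$. For $L$ to be semiample over $S$, it is
necessary and sufficient that its restrictions to $\mbE(L)$ and to $X_\mbQ$ be
semiample over $S$.
\end{theorem}

The purpose of this note is to give a short proof of this theorem. We also prove
its companion from \cite[Theorem 6.1]{Wit22}, in which ``semiample'' is replaced
by ``endowed with a map'' (EWM). The base is assumed to be excellent in
\cite{Wit22}; we shall not need this for semiampleness.

The difficulty in both statements is to pass from $X_{\red}$ to $X$. We do so by
means of the following result, which involves no properness or positivity.

\begin{theorem}\label{thm:integral}
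Let $X$ be a Noetherian scheme and let $Z\subseteq X$ be a closed subscheme
whose ideal has square zero. If $H^0(Z_\mbQ,\mcO_{Z_\mbQ})$ is integral over
$H^0(X_\mbQ,\mcO_{X_\mbQ})$, then $H^0(Z,\mcO_Z)$ is integral over
$H^0(X,\mcO_X)$.
\end{theorem}

\subsection{Further discussion}

\subsubsection*{Earlier proofs}
In \cite{Wit22}, the passage from $X_{\red}$ to $X$ is Theorem 1.10. It rests on
three results: the existence of pushouts along universal homeomorphisms, the
descent of Picard groupoids along them, and a Cartesian square of multiplicative
perfections (Theorem 1.6, Theorem 1.7 and Lemma 1.11 there). The proof is
completed by gluing semiample fibrations across irreducible components and by
Fujita vanishing. Stigant \cite{Sti21} extended Theorem \ref{thm:main-intro} to
stable base loci, using the same three results. In our argument Theorem
\ref{thm:integral} replaces all three, and neither the gluing nor Fujita
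vanishing is needed. No result of \cite{Wit22} is used, and we do not reprove its
theorems on pushouts and quotients.

\subsubsection*{Borrowed ideas}
The induction in Section \ref{s:main} and the way it uses Artin's contraction
theorem are due to Keel. Cascini, M\textsuperscript{c}Kernan and
Musta\c{t}\u{a} \cite{CMM14} simplified the semiample case of Keel's proof, and
we follow them in cutting a reducible scheme by a section that vanishes on some
of its components. That semiampleness can be tested on a suitable thickening of
$\mbE(L)$ was proved by Birkar \cite{Bir17} over a field and by Ushiro
\cite{Ush23} over a Noetherian base. The cohomological argument which we use
instead of Fujita vanishing is of a type going back to Zariski \cite{Zar62} and
Fujita \cite{Fuj83}.

It is classical that the obstruction to lifting functions through a square-zero
thickening is a derivation. What we have not found in the literature is Lemma
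\ref{lem:derivation} on kernels of derivations. We were led to it by the
criterion for subintegrality of Roberts and Singh \cite{RS93}, in which a power
$b^n$ is corrected by multiples of the binomial coefficients $\binom{n}{i}$.
That criterion is not used below.

\subsection{The idea of the proof of Theorem \ref{thm:main-intro}}

Suppose that we work over $\mbZ_{(p)}$ and that $Z\subseteq X$ is defined by an
ideal of square zero. Let $b$ be a section of a power of $L|_Z$ and let
$\delta(b)$ be the obstruction to lifting it to $X$. If $L|_{X_\mbQ}$ is
semiample, then $b$ is a root of a polynomial
\[
P(T)=mT^d+a_1T^{d-1}+\dots+a_d,
\]
where $m$ is a positive integer and the $a_k$ are sections on $X$. The
coefficient $m$ may be divisible by $p$, so this equation tells us nothing about
base points in characteristic $p$. However, consider
\[
G(T)=\frac{n}{m}\int_0^T x^{n-d-1}P(x)\,dx
    =T^n+\sum_{k=1}^d\frac{n}{m(n-k)}\,a_kT^{n-k}.
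\]
For $n=p^e$ with $e\gg0$, all the fractions on the right lie in $p\mbZ_{(p)}$.
Since $\delta$ is a derivation, $\delta(G(b))=G'(b)\delta(b)=0$. Thus $G(b)$
lifts to $X$, and it is congruent to $b^{p^e}$ modulo $p$. In characteristic $p$
one can take $P=pT$, and then $G(b)=b^{p^e}$ is the section used by Keel.

\section{Preliminaries}

Throughout, $S$ is a Noetherian scheme. Unless stated otherwise, $X$ is
projective over $S$ and $L$ is a line bundle on $X$. Positivity is always meant
relative to $S$, or to $S_\mbQ$ in the case of $X_\mbQ$. We write
$R(X,L)=\bigoplus_{j\geq0}H^0(X,L^j)$, and often omit restrictions of line
bundles from the notation.

For an integral closed subscheme $V\subseteq X$, we call $L|_V$ \emph{big} if it
is big on the generic fibre of $V$ over its image in $S$. When $S$ is affine and
$H$ is any ample line bundle, Kodaira's lemma on that fibre shows that this holds
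if and only if $H^0(V,L^r\otimes H^{-1})\neq0$ for some $r>0$.

\subsection{Sections of big and semiample line bundles}

In this subsection $S=\Spec\Lambda$ is affine and $H$ is an ample line bundle on
$X$.

\begin{lemma}[{cf.\ \cite[Section 2]{CMM14}}]\label{lem:section}
Assume that $X$ is reduced and that $L$ is big on an irreducible component
$X_1$. Then for some $r>0$ there is a section $s\in H^0(X,L^r\otimes H^{-1})$
which is non-zero on $X_1$ and zero on the other components. If $D$ is its zero
scheme and $J$ is the ideal of $D$, then
\[
J^j\simeq(H\otimes L^{-r})^j|_{X_1}\quad\text{for all }j\geq1,
\]
and $L|_V$ is big for every integral closed subscheme $V\not\subseteq D$.
\end{lemma}

\begin{proof}
The ideal $K$ of the union of the other components maps isomorphically onto a
non-zero ideal of $\mcO_{X_1}$. Choose $a\geq0$ and a non-zero section of
$K\otimes H^a$. Then choose $r>0$ and a non-zero section of
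$(L^r\otimes H^{-a-1})|_{X_1}$. Their product is a non-zero section $s$ of
$K\otimes L^r\otimes H^{-1}$.

The ideal $J^j$ is the image of $s^j\colon(H\otimes L^{-r})^j\to\mcO_X$. As $X$
is reduced, a local function annihilates $s^j$ exactly when it vanishes on
$X_1$. This gives the isomorphism. Finally, $s|_V\neq0$ if $V\not\subseteq D$.
\end{proof}

In the situation of the lemma we have $\mbE(L)=\mbE(L|_D)$. By Noetherian
induction, $\mbE(L)$ is therefore always closed.

\begin{lemma}\label{lem:serre}
Assume that $L$ is semiample and let $F$ be a coherent sheaf on $X$. Then
\begin{enumerate}
\item $\bigoplus_{j\geq0}H^0(X,F\otimes L^j)$ is a finite $R(X,L)$-module;
\item there is $a_0$ such that $H^1(X,F\otimes H^a\otimes L^j)=0$ for all
$a\geq a_0$ and all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $L$ by a power $L^k$ and $F$ by $\bigoplus_{i=0}^{k-1}F\otimes L^i$,
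we may assume that $L$ is generated by sections $t_1,\dots,t_n$. Letting $T_i$
act as $t_i$ makes $\bigoplus_{j\geq0}F\otimes L^j$ a quotient of
$F[T_1,\dots,T_n]$, hence a coherent sheaf on $X\times_S\mathbb{A}^n_S$. This
scheme is projective over $\Lambda[T_1,\dots,T_n]$, and the two assertions are
Serre's finiteness and vanishing theorems for this sheaf.
\end{proof}

\subsection{Maps associated to line bundles}\label{ss:ewm}

This subsection is needed only for the EWM statement.

Let $L$ be nef and let $f\colon X\to Y$ be an $S$-morphism to an algebraic space
proper over $S$. An integral closed subscheme $V\subseteq X$ is
\emph{contracted} by $f$ if $V\to f(V)$ is not generically finite. (Over the
bases in Theorem \ref{thm:main}(2), this means that $\dim f(V)<\dim V$.) We say
that $f$ is \emph{related} to $L$ if the contracted $V$ are exactly those for
which $L|_V$ is not big, and that $L$ is \emph{EWM} if a related map exists.
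Being related can be checked on $X_{\red}$ and on the fibres over $S$. It is
preserved by restriction to closed subschemes and by composition with finite
maps.

A \emph{contraction} is a proper morphism $f\colon X\to Y$ with
$f_*\mcO_X=\mcO_Y$. Its geometric fibres are non-empty and connected, by
Zariski's theorem, and flat base changes of contractions are contractions. The
Stein factorisation of a related map gives a related contraction, which we call
\emph{associated} to $L$.

\begin{lemma}[{cf.\ \cite[1.0]{Kee99}}]\label{lem:rigidity}
If $f\colon X\to Y$ is a contraction associated to $L$ and $g\colon X\to W$ is
related to $L$, then $g=h\circ f$ for a unique $h\colon Y\to W$, and $h$ is
finite.
\end{lemma}

\begin{proof}
Let $X\to Y'\to Y\times_SW$ be the Stein factorisation of $(f,g)$. A curve in a
closed fibre of $Y'\to Y$ or of $Y'\to W$ would be the image of a curve in $X$
contracted by exactly one of $f$ and $g$. So both maps are finite, and $Y'=Y$
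because $f_*\mcO_X=\mcO_Y$. Uniqueness holds since $f$ is schematically dominant
and $W$ is separated.
\end{proof}

In particular, associated contractions are unique up to a unique isomorphism,
and so being EWM is Zariski local on $S$.

We shall use the \emph{topological invariance of the \'etale site}
(\cite[Tags 04DZ, 05ZH, 07VW]{Stacks}). It says that base change along a finite
universal homeomorphism $Y\to Y'$ of algebraic spaces is an equivalence from
\'etale spaces over $Y'$ to \'etale spaces over $Y$, under which affine schemes
correspond to affine schemes. In particular, sheaves on a thickening of $Z$ can
be pushed forward along any morphism defined on $Z$.

As in \cite{Kee99} and \cite{Wit22}, birational contractions will be produced by
Artin's theorem. We need the following case of it.

\begin{theorem}[{\cite[Theorems 3.1, 6.2 and Corollary 6.10]{Art70}}]
\label{thm:artin}
Let $S$ be of finite type over a field or over an excellent Dedekind domain. Let
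$Z\subseteq X$ be defined by a locally principal ideal $I$, and let
$f_0\colon Z\to Y_0$ be a contraction onto an algebraic space proper over $S$.
Assume that
\begin{enumerate}
\item[(a)] for each coherent sheaf $F$ on $Z$, we have
$R^1f_{0*}(F\otimes(I/I^2)^{\otimes n})=0$ for $n\gg0$;
\item[(b)] $f_{0*}(\mcO_X/I^n)\to f_{0*}\mcO_Z$ is surjective for all $n\geq1$.
\end{enumerate}
Then there are a proper morphism $f\colon X\to Y$ to an algebraic space of
finite type over $S$ and a closed immersion $(Y_0)_{\red}\subseteq Y$, such that
$f$ agrees with $f_0$ on $Z_{\red}$ and restricts to an isomorphism
$X\setminus Z\to Y\setminus(Y_0)_{\red}$.
\end{theorem}

\section{Thickenings in mixed characteristic}

\subsection{Kernels of derivations}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:derivation}
Let $B$ be a ring, let $\delta\colon B\to M$ be a derivation into a $B$-module,
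and let $A\subseteq B$ be the subring $\ker\delta$. If $B\otimes\mbQ$ is
integral over $A\otimes\mbQ$, then $B$ is integral over $A$.
\end{lemma}

\begin{proof}
Let $b\in B$. Take an integral equation for $b\otimes1$ and multiply it by an
integer that clears the denominators and kills the remaining torsion. We obtain
\[
P(T)=mT^d+a_1T^{d-1}+\dots+a_d\in A[T],\qquad P(b)=0,
\]
with integers $m,d\geq1$. Put $n=m\cdot(d+1)!$. For $1\leq k\leq d$, the
positive integer $u_k=n/k-1$ is congruent to $-1$ modulo $m$. Hence
$u=u_1\cdots u_d$ is coprime to $m$. The numbers
\[
c_k=\frac{un}{m(n-k)}=\frac{u}{u_k}\cdot\frac{n}{mk}
\]
are integers, and the polynomial
\[
G(T)=uT^n+\sum_{k=1}^dc_ka_kT^{n-k}\in A[T]
\]
has derivative $G'(T)=\frac{un}{m}\,T^{n-d-1}P(T)$. Therefore
$\delta(G(b))=G'(b)\delta(b)=0$, that is, $G(b)\in A$.

Now $G(T)-G(b)$ and $T^{n-d}P(T)$ lie in $A[T]$ and vanish at $b$. Their degrees
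are at most $n$, and their coefficients of $T^n$ are the coprime integers $u$
and $m$. So some $\mbZ$-linear combination of them is monic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $I$ be the ideal of $Z$ and put $B=H^0(Z,\mcO_Z)$. Since $I^2=0$, the sheaf
$I$ is an $\mcO_Z$-module and $H^1(X,I)$ is a $B$-module. The connecting map
$\delta\colon B\to H^1(X,I)$ sends $b$ to the class of the \v{C}ech cocycle
$(b_i-b_j)$, where the $b_i$ are local lifts of $b$. It is a derivation, because
\[
b_ic_i-b_jc_j=b_i(c_i-c_j)+c_j(b_i-b_j).
\]
Its kernel is the image of $H^0(X,\mcO_X)$. On a Noetherian scheme, global
functions commute with tensoring by $\mbQ$, so Lemma \ref{lem:derivation}
applies.
\end{proof}

\begin{remark}
Lemma \ref{lem:derivation} is false if the extension $\mbZ\subseteq\mbQ$ is
replaced by $\mbQ[t]\subseteq\mbQ(t)$, as one sees by adapting
\cite[Example 4.3]{Wit22}. Take $B=\mbQ[t,x,y]$ and
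$\delta=t\partial_x-\partial_y\colon B\to B/(x)$. Then $A$ contains $t$, $x^2$
and $x+ty$, so $B[1/t]$ is integral over $A[1/t]$. But the image of $A$ in
$B/(t,x)=\mbQ[y]$ is $\mbQ$.
\end{remark}

\subsection{Lifting semiampleness}

For the rest of this section, $S$ is affine, $X$ is projective over $S$, and
$Z\subseteq X$ is defined by an ideal $I$ with $I^2=0$. The next two
propositions are the square-zero case of \cite[Theorem 1.10]{Wit22}.

\begin{proposition}\label{prop:semiample}
If $L|_Z$ and $L|_{X_\mbQ}$ are semiample, then so is $L$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:serre}(1), applied to the sheaf $\mcO_{Z_\mbQ}$ on $X_\mbQ$,
the ring $R(Z_\mbQ,L)$ is finite over $R(X_\mbQ,L)$. Now $R(X,L)$ is the ring of
functions on $\Spec_X\bigoplus_{j\geq0}L^j$, and likewise for $Z$. So Theorem
\ref{thm:integral} shows that $R(Z,L)$ is integral over $R(X,L)$.

Given $x\in X$, choose $k>0$ and $b\in H^0(Z,L^k)$ with $b(x)\neq0$. Taking the
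part of degree $nk$ of an integral equation of degree $n$ for $b$, we get
\[
b^n+a_1b^{n-1}+\dots+a_n=0\ \text{ on }Z,\qquad a_i\in H^0(X,L^{ik}).
\]
Some $a_i$ must be non-zero at $x$. As $X$ is quasi-compact, $L$ is semiample.
\end{proof}

\subsection{Lifting contractions}

This subsection is needed only for the EWM statement.

\begin{proposition}\label{prop:ewm}
Let $L$ be nef. If $L|_Z$ and $L|_{X_\mbQ}$ are EWM, then so is $L$.
\end{proposition}

\begin{proof}
Let $f\colon Z\to Y$ and $g\colon X_\mbQ\to W$ be the associated contractions.
By Lemma \ref{lem:rigidity}, $g|_{Z_\mbQ}$ factors through a finite map
$Y_\mbQ\to W$. This map is a universal homeomorphism, since $f$ is surjective
and $g$ has non-empty connected geometric fibres.

For an affine scheme $U$ \'etale over $Y$, put $Z_U=Z\times_YU$, let $X_U$ be
the unique \'etale $X$-scheme restricting to $Z_U$, and define
\[
U'=\Spec H^0(X_U,\mcO_{X_U}).
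\]
As $Z_U\to U$ is a contraction, restriction of functions gives a map $U\to U'$,
which is functorial in $U$. We shall glue the schemes $U'$.

\medskip
\noindent\textbf{Step 1.} The scheme $U'$ is of finite type over $S$, and
$U\to U'$ is a finite universal homeomorphism.

By topological invariance, $U_\mbQ=Y_\mbQ\times_W\widetilde U$ for an affine
scheme $\widetilde U$ \'etale over $W$. The \'etale $X_\mbQ$-schemes
$(X_U)_\mbQ$ and $X_\mbQ\times_W\widetilde U$ agree over $Z_\mbQ$, hence they
agree. By flat base change, $U'_\mbQ=\widetilde U$, and so $U_\mbQ\to U'_\mbQ$
is finite. Theorem \ref{thm:integral}, applied to $Z_U\subseteq X_U$, shows that
$U\to U'$ is integral. It is finite, because $U$ is of finite type over $S$.

By the Artin--Tate lemma, the image of $\mcO(U')\to\mcO(U)$ is of finite type
over $S$. The kernel is the square-zero ideal $H^0(Z_U,I)$. It is a finite
module over $\mcO(U)$, as $Z_U\to U$ is proper, and hence over the image. Thus
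$U'$ is of finite type over $S$.

The finite type map $X_U\to U'$ is proper, because its restriction to $Z_U$ is.
By the definition of $U'$ it is then a contraction, so its geometric fibres are
non-empty and connected. As $Z_U\to U$ is surjective, the finite map $U\to U'$
is a universal homeomorphism.

\medskip
\noindent\textbf{Step 2.} For a map $U_2\to U_1$ of affine \'etale $Y$-schemes,
$U_2'\to U_1'$ is \'etale and $U_2=U_1\times_{U_1'}U_2'$.

By Step 1 and topological invariance, $U_2=U_1\times_{U_1'}\widetilde U$ for an
affine scheme $\widetilde U$ \'etale over $U_1'$. As before,
$X_{U_2}=X_{U_1}\times_{U_1'}\widetilde U$, and flat base change gives
$U_2'=\widetilde U$.

It follows that $U\mapsto U'$ preserves fibre products. Indeed,
$(U_2\times_{U_1}U_3)'\to U_2'\times_{U_1'}U_3'$ is a map of \'etale
$U_1'$-schemes which becomes an isomorphism over $U_1$.

\medskip
\noindent\textbf{Step 3.} We construct a map related to $L$.

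Choose an \'etale surjection $U\to Y$ with $U$ affine. Then $E=U\times_YU$ is
affine, as $Y$ is separated. By Step 2, $E'\rightrightarrows U'$ is an \'etale
groupoid. The map $E'\to U'\times_SU'$ is unramified, and it is injective on
geometric points by Step 1, so it is a monomorphism. Hence $Y'=U'/E'$ is an
algebraic space of finite type over $S$ (\cite[Tag 02WW]{Stacks}).

Since $X_U\times_XX_U=X_E$, the map $X_U\to U'$ descends to
$f'\colon X\to Y'$. Likewise $U\to U'$ descends to $h\colon Y\to Y'$, and
$f'|_Z=h\circ f$. By Step 2 we have $E=U\times_{U'}E'$, which gives
$Y\times_{Y'}U'=U$. So $h$ is finite and surjective. Therefore $Y'$ is proper
over $S$ (\cite[Tags 05Z2, 08AJ]{Stacks}) and $f'$ is related to $L$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{theorem}[{\cite[Theorem 6.1]{Wit22}}]\label{thm:main}
Let $X\to S$ be a projective morphism of Noetherian schemes and let $L$ be a nef
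line bundle on $X$.
\begin{enumerate}
\item $L$ is semiample if and only if $L|_{\mbE(L)}$ and $L|_{X_\mbQ}$ are
semiample.
\item Assume that $S$ is of finite type over a field or over an excellent
Dedekind domain. Then $L$ is EWM if and only if $L|_{\mbE(L)}$ and
$L|_{X_\mbQ}$ are EWM.
\end{enumerate}
\end{theorem}

Mixed characteristic Dedekind domains are excellent (\cite[Tag 07QW]{Stacks}),
so (2) covers the bases allowed in \cite{Wit22}.

\begin{proof}
Necessity follows by restriction. For sufficiency we may assume that $S$ is
affine. The hypotheses pass to every closed subscheme $Z\subseteq X$, because
$\mbE(L|_Z)\subseteq\mbE(L)$. By Noetherian induction we may thus assume that
$L|_Z$ is semiample (resp.\ EWM) for every closed subscheme $Z\neq X$.

If $X$ is not reduced, it has a non-zero ideal of square zero, and we conclude
by Proposition \ref{prop:semiample} (resp.\ Proposition \ref{prop:ewm}). So let
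$X$ be reduced. If $\mbE(L)=X$, there is nothing to prove. Otherwise $L$ is big
on some component $X_1$. Fix an ample line bundle $H$ and take $s$, $D$ and $J$
from Lemma \ref{lem:section}. Replacing $L$ by $L^r$, we may assume that
$s\in H^0(X,L\otimes H^{-1})$. For $m\geq1$, let $D_m\neq X$ be the subscheme
defined by $J^m$. Then $L|_{D_m}$ is semiample (resp.\ EWM) for every $m$.

\medskip
\noindent\textbf{The semiample case.} The restriction of $L$ to $D\cap X_1$ is
semiample. By Serre vanishing and Lemma \ref{lem:serre}(2), there is $m\geq1$
such that
\[
H^1(X_1,H^a)=0\quad\text{and}\quad H^1(D\cap X_1,H^a\otimes L^j)=0
\]
for all $a\geq m$ and $j\geq0$. On the integral scheme $X_1$ we have exact
sequences
\[
0\to H^{a+1}\otimes L^{j-1}\xrightarrow{\ s\ }H^a\otimes L^j\to
(H^a\otimes L^j)|_{D\cap X_1}\to0.
\]
Induction on $j$ gives $H^1(X_1,H^a\otimes L^j)=0$ for all $a\geq m$ and
$j\geq0$. Consequently, for $k\geq m$,
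\[
H^1(X,J^m\otimes L^k)=H^1(X_1,H^m\otimes L^{k-m})=0,
\]
and every section of $L^k|_{D_m}$ lifts to $X$. Choose $k\geq m$ such that
$L^k|_{D_m}$ and $H^k$ are globally generated. The lifted sections generate
$L^k$ along $D$, and the sections in $s^k\cdot H^0(X,H^k)$ generate it away from
$D$. This proves (1).

\medskip
\noindent\textbf{The EWM case.} Put $N=H\otimes L^{-1}$ and let
$f_m\colon D_m\to Y_m$ be the contraction associated to $L|_{D_m}$. On the
closed fibres of $f_m$, the line bundle $L$ is numerically trivial, so $N$ is
numerically equivalent to $H$ and hence ample. Thus $N|_{D_m}$ is $f_m$-ample.

Since $J^j/J^{j+1}\simeq N^j|_{D\cap X_1}$, Serre vanishing gives $m\geq1$ such
that $R^1f_{1*}(J^j/J^{j+1})=0$ for all $j\geq m$. By Lemma \ref{lem:rigidity},
$f_m|_D$ is the composition of $f_1$ with a finite map, and so
\[
R^1f_{m*}(J^j/J^{j+1})=0\quad\text{for all }j\geq m.
\]
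Hence $f_{m*}(\mcO_X/J^{j+1})\to f_{m*}(\mcO_X/J^j)$ is surjective for
$j\geq m$. This verifies condition (b) of Theorem \ref{thm:artin} for $I=J^m$
and $f_0=f_m$. Condition (a) holds by Serre vanishing, because
$F\otimes(I/I^2)^{\otimes n}\simeq F\otimes\mcO_{X_1}\otimes N^{mn}$.

Let $f\colon X\to Y$ be the morphism given by Theorem \ref{thm:artin}. It is
proper and surjective, so $Y$ is proper over $S$
(\cite[Tags 05Z2, 08AJ]{Stacks}). Let $V\subseteq X$ be an integral closed
subscheme. If $V\subseteq D$, then $f$ contracts $V$ if and only if $f_m$ does,
that is, if and only if $L|_V$ is not big. If $V\not\subseteq D$, then $f$ does
not contract $V$, and $L|_V$ is big by Lemma \ref{lem:section}. Thus $f$ is
related to $L$, which proves (2).
\end{proof}

\begin{thebibliography}{CMM14}

\bibitem[Art70]{Art70}
M.~Artin, \emph{Algebraization of formal moduli. II. Existence of
modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

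\bibitem[Bir17]{Bir17}
C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary
fields}, Math. Ann. \textbf{368} (2017), 905--921.

\bibitem[CMM14]{CMM14}
P.~Cascini, J.~M\textsuperscript{c}Kernan and M.~Musta\c{t}\u{a}, \emph{The
augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. (2)
\textbf{57} (2014), 79--87.

\bibitem[Fuj83]{Fuj83}
T.~Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA
Math. \textbf{30} (1983), 353--378.

\bibitem[Kee99]{Kee99}
S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive
characteristic}, Ann. of Math. (2) \textbf{149} (1999), 253--286.

\bibitem[RS93]{RS93}
L.~G.~Roberts and B.~Singh, \emph{Subintegrality, invertible modules and the
Picard group}, Compositio Math. \textbf{85} (1993), 249--279.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

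\bibitem[Sti21]{Sti21}
L.~Stigant, \emph{The augmented base locus in mixed characteristic},
arXiv:2103.11980.

\bibitem[Ush23]{Ush23}
Y.~Ushiro, \emph{Relative augmented base loci on noetherian schemes},
arXiv:2306.07127.

\bibitem[Wit22]{Wit22}
J.~Witaszek, \emph{Keel's base point free theorem and quotients in mixed
characteristic}, Ann. of Math. (2) \textbf{195} (2022), 655--705;
arXiv:2002.11915.

\bibitem[Zar62]{Zar62}
O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an
effective divisor on an algebraic surface}, Ann. of Math. (2) \textbf{76}
(1962), 560--615.

\end{thebibliography}

\end{document}
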